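\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amsthm}

\newcommand\AAA{\mathbb{A}}
\newcommand\PP{\mathbb{P}}
\newcommand\calL{\mathcal{L}}
\newcommand\frakm{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[\'Etale covers from one normalization]{\'Etale covers of affine
spaces from one Noether normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kedlaya's theorem that, over any field of positive
characteristic, a geometrically reduced projective variety of pure dimension
$n$ is a finite cover of $\PP^n$ branched only over a hyperplane, with a
given divisor sent into the hyperplane and given smooth points kept out of
it. The proof needs a single Noether normalization, on which no condition
about ramification is imposed. It also recovers Achinger's affine version of
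the theorem.
\end{abstract}

\maketitle

\section{Results}

We give a short proof of the following theorem of Kedlaya
\cite[Theorem~1]{more}, who had earlier treated infinite perfect fields in
\cite{etale}. Throughout, $k$ is an arbitrary field of characteristic $p>0$,
and $H = \PP^n_k \setminus \AAA^n_k$ is the hyperplane at infinity.

\begin{theorem} \label{thm:main}
Suppose given a geometrically reduced projective $k$-scheme $X$ of pure
dimension $n$, an ample line bundle $\calL$ on $X$, a closed subscheme $D$
with $\dim D < n$, and a zero-dimensional subscheme $S$ of $X \setminus D$
along which $X$ is smooth. Then there is a finite $k$-morphism
$f: X \to \PP^n_k$ such that:
\begin{enumerate}
\item[(a)] $f$ is defined by $n+1$ sections of a power of $\calL$;
\item[(b)] $f$ is \'etale over $\AAA^n_k$;
\item[(c)] $f(D) \subseteq H$;
\item[(d)] $f(S) \cap H = \emptyset$.
\end{enumerate}
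\end{theorem}

The proof in \cite{more}, which is the simplest one we know of in the
literature, normalizes twice. It first builds a finite morphism
$X \to \PP^n$ unramified along $S$, by combining local coordinates with the
squares of a system of parameters \cite[Lemmas~5 and~6]{more}. It then chooses
a second system of parameters, on a hypersurface containing the ramification
locus, and adds their $p$-th powers to the first map.

We show that the first morphism is unnecessary. One can start from any \'etale
coordinates near $S$, however they behave elsewhere, because high powers of a
single system of parameters swamp their poles. The only lemma then needed is
prime avoidance. The device of adding $p$-th powers is not ours: Achinger
\cite[\S 5.2]{achinger} traces it to Abhyankar \cite{abhyankar}, and our
formula \eqref{eq:map} is a variant of the one in \cite{more}. We do not treat
the separate result \cite[Theorem~2]{more} about divisors through a point.

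Since we start from arbitrary coordinates, the same argument lets us prescribe
the part of $X$ lying over $\AAA^n_k$.

\begin{theorem} \label{thm:affine}
Let $X$ be a closed subscheme of $\PP^M_k$, and let $U$ be the complement in
$X$ of a hypersurface. Suppose that $\dim (X \setminus U) < n$ and that $U$
has an \'etale $k$-morphism to $\AAA^n_k$. Then there is a finite $k$-morphism
$f: X \to \PP^n_k$, \'etale over $\AAA^n_k$, with $f^{-1}(\AAA^n_k) = U$.
\end{theorem}

Taking projective closures, we recover Achinger's result that an affine scheme
\'etale over $\AAA^n_k$ also has a finite \'etale morphism to $\AAA^n_k$
\cite[\S 5.2]{achinger}. That result is the precedent for starting from a map
which is not finite. Its proof, by Nagata's method of eliminating generators
one at a time, does not address extending the map to a given $X$, as
Theorem~\ref{thm:main} requires.

\section{Review of prime avoidance}

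Let $X$ be a closed subscheme of $\PP^M_k$. By a \emph{form} we mean a
homogeneous polynomial of positive degree in the coordinates of $\PP^M_k$. We
write $Z(t_0, \dots, t_i)$ for the set of common zeros in $X$ of the forms
$t_0, \dots, t_i$, and we put $X_t = X \setminus Z(t)$. The open subscheme
$X_t$ is affine, and each regular function on it can be written as $a/t^j$ with
$a$ a form of degree $j \deg t$.

The following lemma is standard (compare \cite[Lemma~4]{more}).

\begin{lemma} \label{lem:avoid}
Let $T$ be a finite set of closed points of $X$, contained in an open set $V$.
Then $T \subseteq X_t \subseteq V$ for some form $t$.
\end{lemma}
\begin{proof}
For $P \in T$, the set $(X \setminus V) \cup (T \setminus \{P\})$ is closed and
does not contain $P$, so some form $t_P$ vanishes on it but not at $P$. Raise
the $t_P$ to powers of a common degree, and let $t$ be the sum of these powers.
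\end{proof}

We also use three textbook facts. A geometrically reduced $k$-scheme of finite
type has dense open smooth locus \cite[Tag~056V]{stacks}. A morphism which is
proper and affine is finite \cite[Tag~01WN]{stacks}. Finally, if $U$ is smooth
of pure dimension $n$ over $k$, then $(f_1, \dots, f_n): U \to \AAA^n_k$ is
\'etale if and only if $df_1 \wedge \cdots \wedge df_n$ vanishes nowhere
\cite[17.11.2]{ega}.

\section{Proofs of the theorems}

On a suitable affine open set, the map will have coordinates $x_i + y_i^N$,
where the $x_i$ are \'etale coordinates, the $y_i$ come from a Noether
normalization, and $N$ is a large multiple of $p$. The differential of this map
sees only the $x_i$, while its behavior at infinity sees only the $y_i$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Embed $X$ in $\PP^M_k$ by a power of $\calL$, so that forms restrict to
sections of powers of $\calL$. Let $W$ be the smooth locus of $X \setminus D$.
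It is open and dense in $X$, so after adding closed points of $W$ to $S$, we may
assume that every irreducible component of $X$ contains a point of $S$.

\emph{Step 1: coordinates.}
By Lemma~\ref{lem:avoid}, $S$ lies in an affine open subset $\Spec A$ of $W$.
For each $P \in S$, the $n$-dimensional space $\Omega_{A/k} \otimes_A k(P)$ has
a basis consisting of differentials of elements of $A$, and the differential of
an element at $P$ depends only on its class modulo $\frakm_P^2$. By the Chinese
remainder theorem, there are therefore $x_1, \dots, x_n \in A$ such that
$dx_1 \wedge \cdots \wedge dx_n$ is nonzero at every point of $S$. Applying
Lemma~\ref{lem:avoid} to the open subset of $\Spec A$ where it is nonzero, we
get a form $t_0$ such that $U = X_{t_0}$ satisfies $S \subseteq U \subseteq W$
and $(x_1, \dots, x_n): U \to \AAA^n_k$ is \'etale. As $U$ meets every
irreducible component of $X$, we have $\dim Z(t_0) < n$.

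\emph{Step 2: normalization.}
For $i = 1, \dots, n$ in turn, pick a closed point on each irreducible component
of $Z(t_0, \dots, t_{i-1})$, and by Lemma~\ref{lem:avoid} a form $t_i$ vanishing
at none of these points. Then $\dim Z(t_0, \dots, t_i) < n-i$ by induction, so
$Z(t_0, \dots, t_n)$ is empty. Replacing $t_0, \dots, t_n$ by powers, we may
assume that they have the same degree.

\emph{Step 3: the map.}
On $U$, write $x_i = a_i/t_0^j$ with the same $j$ for all $i$. Choose a multiple
$N > j$ of $p$, and define forms of equal degree by
\begin{equation} \label{eq:map}
u_0 = t_0^N, \qquad u_i = t_i^N + a_i t_0^{N-j} \quad (i = 1, \dots, n).
\end{equation}
At a common zero of these forms, $t_0$ vanishes, and hence so does every $t_i$;
by Step~2 there is no such point. So the $u_i$ define a morphism
$f: X \to \PP^n_k$. It is proper, and it is affine because the standard charts
of $\PP^n_k$ pull back to the affine schemes $X_{u_i}$. Hence $f$ is finite.

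Over $\AAA^n_k$, the morphism $f$ has source $X_{u_0} = U$ and coordinates
\[
u_i/u_0 = x_i + (t_i/t_0)^N.
\]
Since $p$ divides $N$, we have $d(u_i/u_0) = dx_i$, so $f$ is \'etale on $U$.
This proves (a) and (b). Conditions (c) and (d) hold because $U$ misses $D$ and
contains $S$. (For large $N$, the form $t_0^N$ vanishes on the scheme $D$, so
(c) even holds scheme-theoretically.)
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
Let $t_0$ be an equation of the hypersurface, and let $x_1, \dots, x_n$ be the
coordinates of the given \'etale morphism. Steps~2 and~3 construct $f$ using
only that $\dim Z(t_0) < n$ and that the $x_i$ define an \'etale morphism on
$U = X_{t_0}$, so they apply unchanged.
\end{proof}

\begin{thebibliography}{9}

\bibitem{abhyankar}
S. Abhyankar, Coverings of algebraic curves,
\textit{Amer. J. Math.} \textbf{79} (1957), 825--856.

\bibitem{achinger}
P. Achinger, Wild ramification and $K(\pi,1)$ spaces,
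\textit{Invent. Math.} \textbf{210} (2017), 453--499; arXiv:1701.03197.

\bibitem{ega}
A. Grothendieck, \'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme
partie, \textit{Publ. Math. IH\'ES} \textbf{32} (1967).

\bibitem{etale}
K.S. Kedlaya, \'Etale covers of affine spaces in positive characteristic,
\textit{C. R. Acad. Sci. Paris, Ser. I} \textbf{335} (2002), 921--926.

\bibitem{more}
K.S. Kedlaya, More \'etale covers of affine spaces in positive characteristic,
\textit{J. Algebraic Geom.} \textbf{14} (2005), 187--192; arXiv:math/0303382.

\bibitem{stacks}
The Stacks Project Authors, \textit{The Stacks Project},
\texttt{stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
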